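\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\BC{\mathbb{C}}
\def\BZ{\mathbb{Z}}
\def\sC{\mathsf{C}}
\def\sR{\mathsf{R}}
\def\sT{\mathsf{T}}
\def\add{\operatorname{add}}
\def\dual{\operatorname{D}}
\def\Gr{\operatorname{Gr}}
\def\Hom{\operatorname{Hom}}
\def\Image{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{bfhpg}[Lemma]{}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Generalised friezes from rigid objects]{A short proof that rigid objects give generalised friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

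\begin{abstract}
Holm and J\o rgensen attached a modified Caldero-Chapoton map to each rigid object of a triangulated category with a Serre functor. They proved that it is a generalised frieze, and that in Dynkin type $A$ it agrees with the frieze of a polygon dissection.

We give shorter proofs of both theorems. A non-zero submodule contains a non-zero element, and a proper submodule is killed by a non-zero linear form. Completing the element or the form to a triangle replaces the module theory of the original argument, and lets us treat all Auslander-Reiten triangles alike.

The proof also works for rigid subcategories, which need not be functorially finite.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

The modified Caldero-Chapoton map of Holm and J\o rgensen \cite{HJ} turns a rigid object of a triangulated category into a generalised frieze. This paper gives a short proof of that theorem, and of their identification of the resulting friezes in Dynkin type $A$.

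\subsection{Background}
Let $\sC$ be a triangulated category which is essentially small, $\BC$-linear and $\Hom$-finite, and which has split idempotents and a Serre functor $S$. Write $\Sigma$ for its suspension and $\sC(x,y)$ for its morphism spaces. Let $R \in \sC$ be rigid, so $\sC(R,\Sigma R)=0$. Each $c \in \sC$ gives a right module $Gc=\sC(R,\Sigma c)$ over $\sC(R,R)$, and the modified Caldero-Chapoton map is
\[
  \rho_R(c)=\sum_e \chi\big(\Gr_e(Gc)\big).
\]
Here $\Gr_e$ is the variety of submodules of class $e$ in the Grothendieck group, and $\chi$ is the compactly supported Euler characteristic.

Caldero and Chapoton \cite[lem.\ 3.11]{CC} compared the submodules of the three terms of an Auslander-Reiten (AR) sequence in Dynkin type. Dom\'{\i}nguez and Geiss \cite{DG} extended this to all finite dimensional algebras, and deduced the frieze relation for cluster tilting objects in $2$-Calabi-Yau categories. See \cite{P} for an exposition and \cite{KPQ} for a more general multiplication formula in that setting.

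For rigid objects, the proof in \cite{HJ} first shows that coherent modules, and suitable morphisms out of them, lift to $\sC$. It then sorts AR triangles into three classes. One class gives short exact sequences, one gives radicals of projective modules, and one gives socle quotients of injective modules. Each class has its own calculation. The sequel \cite{HJ2} relies on the same lemmas and the same division.

\subsection{This paper}
We prove the following two results of \cite{HJ}.

{\bf Theorem A. }
{\it
We have $\rho_R(c_1\oplus c_2)=\rho_R(c_1)\rho_R(c_2)$ for all $c_1,c_2\in\sC$. For each AR triangle $\Delta=\tau c\to b\to c$, the integer
\[
  \rho_R(\tau c)\rho_R(c)-\rho_R(b)
\]
is $0$ when $G(\Delta)$ is split short exact, and $1$ otherwise. In particular, $\rho_R$ is a generalised frieze.
}

{\bf Theorem B. }
{\it
In the cluster category of type $A_n$, let $R$ be the rigid object given by a dissection of an $(n+3)$-gon. Then $\rho_R$ is the generalised frieze which the algorithm of \cite{BHJ} assigns to the dissection.
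}

Here is the idea for Theorem A. A submodule of $Gb$ determines a pair of submodules $K\subseteq G(\tau c)$ and $M\subseteq Gc$, and we must show that every pair other than $(0,Gc)$ arises. If $K\neq 0$, we choose one non-zero element of $K$. If $M\neq Gc$, we choose one non-zero linear form which kills $M$. Either choice is a morphism in $\sC$. We complete it to a triangle, apply the almost split property, and read off the required submodule.

This needs no projective presentations, lifting theorem, radicals or dualising varieties. It also needs no classification of AR triangles, because we never assume that $G(\Delta)$ is short exact. The same two triangles give Theorem B.

Several ingredients come from earlier work. The map to pairs $(K,M)$ and its affine fibres are due to \cite{CC}. The case $K\neq 0$ is a variant of steps in \cite[lem.\ 2.1]{DG} and \cite[sec.\ 2]{HJ}. The division of submodules in Section \ref{sec:extension} goes back to Caldero and Keller \cite[sec.\ 3]{CK}, and the induction in Section \ref{sec:dissections} is that of \cite{HJ}. What we add is the use of a single element or linear form, and the uniform argument which results. No result of \cite{HJ} is used.

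Section \ref{sec:modules} introduces the two triangles, and Section \ref{sec:Gr} deals with Grassmannians. Theorem A is proved in Section \ref{sec:friezes}. Section \ref{sec:extension} gives a formula for extensions, from which Theorem B is deduced in Section \ref{sec:dissections}.

\section{Modules over a rigid subcategory}
\label{sec:modules}

This section fixes notation and describes the triangles given by an element and by a linear form.

\begin{Setup}
\label{set:blanket}
Let $\sC$ be as in the introduction. Let $\sR$ be a full subcategory, closed under direct sums and summands, with $\sC(\sR,\Sigma\sR)=0$. An $\sR$-module is a contravariant $\BC$-linear functor from $\sR$ to vector spaces, and we set $Gx=\sC(-,\Sigma x)|_{\sR}$.

For $\sR=\add R$, evaluation at $R$ identifies these modules with those of the introduction, and every $Gx$ has finite length.
\end{Setup}

\begin{bfhpg}[Elements and linear forms]
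Put $\sT=\Sigma^{-1}\sR$, which is also rigid. We use $\Sigma$ to identify $\sR$-modules with $\sT$-modules, so that from now on
\[
  Gx=\sC(-,x)|_{\sT}.
\]
This functor sends distinguished triangles to long exact sequences. A submodule $N\subseteq Gx$ is a family of subspaces $N(t)\subseteq\sC(t,x)$, for $t\in\sT$, closed under precomposition with morphisms of $\sT$.

Write $\dual=\Hom_{\BC}(-,\BC)$. Serre duality is a natural isomorphism $\sC(x,St)\cong\dual\sC(t,x)$, which we denote by $\psi\mapsto\lambda_\psi$. Naturality in $x$ says that $\lambda_{\psi n}(h)=\lambda_\psi(nh)$ for $t\xrightarrow{h}x'\xrightarrow{n}x$.

Rigidity enters only through the equations
\begin{equation}
\label{equ:vanish}
  G(\Sigma t)=0, \qquad G(\Sigma^{-1}St)=0 \qquad \text{for } t\in\sT.
\end{equation}
The first is the definition of rigidity. The second holds because $\sC(t',\Sigma^{-1}St)\cong\sC(\Sigma t',St)\cong\dual\sC(t,\Sigma t')=0$ for $t'\in\sT$.
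\end{bfhpg}

\begin{Lemma}
\label{lem:triangles}
Let $t\in\sT$ and $x\in\sC$, and let $N\subseteq Gx$ be a submodule.
\begin{enumerate}
  \item If $t\xrightarrow{\varphi}x\xrightarrow{f}y\to\Sigma t$ is a distinguished triangle, then $Gf$ is surjective, and $\Ker Gf\subseteq N$ if and only if $\varphi\in N(t)$.

\medskip

  \item If $\Sigma^{-1}St\to z\xrightarrow{f}x\xrightarrow{\psi}St$ is a distinguished triangle, then $Gf$ is injective, and $N\subseteq\Image Gf$ if and only if $\lambda_\psi$ vanishes on $N(t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Surjectivity and injectivity follow from Equation \eqref{equ:vanish}.

In (i), $\Ker Gf=\Image G\varphi$ is the submodule generated by $\varphi$.

In (ii), $\Image Gf=\Ker G\psi$. This contains $N$ if and only if $\psi n=0$ for all $t'\in\sT$ and $n\in N(t')$. Equivalently, $\lambda_\psi(nh)=0$ for all such $n$ and all $h:t\to t'$. The composites $nh$ are exactly the elements of $N(t)$.
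\end{proof}

\section{Grassmannians of submodules}
\label{sec:Gr}

This section adapts the fibre argument of \cite{CC} to sequences which are only exact in the middle.

\begin{bfhpg}[Grassmannians]
\label{bfhpg:Gr}
A simple module has dimension one at one indecomposable object of $\sT$, up to isomorphism, and vanishes at the others; see \cite[props.\ 2.2 and 2.3]{A}. Hence a module $B$ of finite length has finite total dimension on the indecomposables, and its class in the Grothendieck group is its dimension vector.

The submodules of $B$ of class $e$ form a closed subvariety $\Gr_e(B)$ of a product of ordinary Grassmannians, and only finitely many of these varieties are non-empty. Their disjoint union is denoted by $\Gr(B)$.
\end{bfhpg}

\begin{bfhpg}[Euler characteristics]
\label{bfhpg:chi}
We use the following standard facts, see \cite[pp.\ 92--93]{Fu} and \cite[prop.\ 7.4.1]{GLS}. On constructible subsets of complex varieties, $\chi$ is additive for finite disjoint unions and multiplicative for products. Affine spaces have $\chi=1$. If every non-empty fibre of a morphism $U\to V$ has $\chi=1$, then $U$ has the same Euler characteristic as its (constructible) image.
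\end{bfhpg}

\begin{Lemma}
\label{lem:pi}
Let $A\xrightarrow{i}B\xrightarrow{p}C$ be morphisms of finite length modules with $\Image i=\Ker p$, and define
\[
  \pi:\Gr(B)\to\Gr(A)\times\Gr(C), \qquad L\mapsto(i^{-1}L,\,pL).
\]
\begin{enumerate}
  \item The image of $\pi$ is constructible, and $\chi(\Gr(B))=\chi(\Image\pi)$.

\medskip

  \item A pair $(K,M)$ is in $\Image\pi$ as soon as some submodule $N\subseteq B$ satisfies $i^{-1}N\subseteq K$ and $M\subseteq pN$.

\medskip

  \item The pair $(0,C)$ is in $\Image\pi$ if and only if $0\to A\to B\to C\to 0$ is split exact. In that case $\pi$ is surjective.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Fixing the classes of $i^{-1}L$ and $pL$ divides $\Gr(B)$ into finitely many locally closed pieces. They have disjoint images, and $\pi$ is a morphism on each of them. By paragraph \ref{bfhpg:chi}, it suffices to show that the fibre through any $L_0$ is an affine space.

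Put $U=L_0\cap iA$. We have $\pi(L)=\pi(L_0)$ if and only if $L\cap iA=U$ and $L+iA=L_0+iA$. This says that $L/U$ is a complement to $iA/U$ in $(L_0/U)\oplus(iA/U)$. Such complements are the graphs of module homomorphisms $L_0/U\to iA/U$, and they form a linear subspace of a standard affine chart of the Grassmannian.

(ii) Take $L=iK+(N\cap p^{-1}M)$. Then $pL=pN\cap M=M$ and $K\subseteq i^{-1}L\subseteq K+i^{-1}N=K$.

(iii) The equation $\pi(N)=(0,C)$ says that $i$ is injective and that $p$ maps $N$ isomorphically onto $C$. Such an $N$ exists precisely when the sequence is split exact, and it satisfies the condition in (ii) for every pair.
\end{proof}

\section{The generalised frieze property}
\label{sec:friezes}

This section proves Theorem \ref{thm:A}. It contains Theorem A as the case $\sR=\add R$, and it is \cite[thm.\ 3.3]{HJ} without the assumption that $\sR$ is functorially finite.

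\begin{Definition}
When $Gc$ has finite length, put
\[
  \rho(c)=\chi\big(\Gr(Gc)\big)=\sum_e\chi\big(\Gr_e(Gc)\big).
\]
The sum is finite by paragraph \ref{bfhpg:Gr}, and $\rho(c)=1$ if $Gc=0$.
\end{Definition}

We need just two properties of an AR triangle
\begin{equation}
\label{equ:AR}
  a\xrightarrow{\alpha}b\xrightarrow{\beta}c\xrightarrow{\delta}\Sigma a,
\end{equation}
see \cite[sec.\ I.4]{H}. A morphism out of $a$ factors through $\alpha$ unless it is a split monomorphism, and a morphism into $c$ factors through $\beta$ unless it is a split epimorphism.

\begin{Lemma}
\label{lem:key}
Given the AR triangle \eqref{equ:AR}, put $i=G\alpha$ and $p=G\beta$. Let $K\subseteq Ga$ and $M\subseteq Gc$ be submodules with $(K,M)\neq(0,Gc)$. Then some submodule $N\subseteq Gb$ satisfies $i^{-1}N\subseteq K$ and $M\subseteq pN$.
\end{Lemma}

\begin{proof}
Suppose that $K\neq 0$. Choose $t\in\sT$ and $0\neq\varphi\in K(t)$, and form a distinguished triangle
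\[
  t\xrightarrow{\varphi}a\xrightarrow{f}y\to\Sigma t.
\]
Since $f\varphi=0$, the morphism $f$ is not a split monomorphism, so $f=g\alpha$ for some $g:b\to y$. Put $N=\Ker Gg$.

By Lemma \ref{lem:triangles}(i), $i^{-1}N=\Ker Gf\subseteq K$, and $Gf=(Gg)i$ is surjective. The latter gives $Gb=\Image i+N$, so $pN=\Image p$. Finally, $f\circ\Sigma^{-1}\delta=g\alpha\circ\Sigma^{-1}\delta=0$, so $\Sigma^{-1}\delta$ factors through $t$ and $\delta$ factors through $\Sigma t$. Thus $G\delta=0$ by Equation \eqref{equ:vanish}, and $pN=\Image p=Gc\supseteq M$.

Suppose that $M\neq Gc$. Choose $t\in\sT$ and a non-zero linear form $\lambda_\psi$ on $\sC(t,c)$ which vanishes on $M(t)$, and form a distinguished triangle
\[
  \Sigma^{-1}St\to z\xrightarrow{f}c\xrightarrow{\psi}St.
\]
Since $\psi f=0$, the morphism $f$ is not a split epimorphism, so $f=\beta g$ for some $g:z\to b$. Put $N=\Image Gg$.

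By Lemma \ref{lem:triangles}(ii), $pN=\Image Gf\supseteq M$, and $Gf=p(Gg)$ is injective. The latter gives $N\cap\Ker p=0$, so $i^{-1}N=\Ker i$. Finally, $\delta f=\delta\beta g=0$, so $\delta$ factors through $St$ and $\Sigma^{-1}\delta$ factors through $\Sigma^{-1}St$. Thus $G(\Sigma^{-1}\delta)=0$ by Equation \eqref{equ:vanish}, and $i^{-1}N=\Ker i=0\subseteq K$.
\end{proof}

\begin{Theorem}
\label{thm:A}
Let $a,c\in\sC$ be such that $Ga$ and $Gc$ have finite length.
\begin{enumerate}
  \item The module $G(a\oplus c)$ has finite length, and $\rho(a\oplus c)=\rho(a)\rho(c)$.

\medskip

  \item If $\Delta=a\to b\to c$ is an AR triangle, then $Gb$ has finite length, and
\[
  \rho(a)\rho(c)-\rho(b)=
  \begin{cases}
    0 & \text{if $G(\Delta)$ is split short exact,}\\
    1 & \text{otherwise.}
  \end{cases}
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
In (i), put $b=a\oplus c$. In both parts there is an exact sequence $Ga\to Gb\to Gc$, so $Gb$ has finite length, and Lemma \ref{lem:pi}(i) gives
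\[
  \rho(a)\rho(c)-\rho(b)=\chi\Big(\big(\Gr(Ga)\times\Gr(Gc)\big)\setminus\Image\pi\Big).
\]
If the sequence is split short exact, as it is in (i), then the set on the right is empty by Lemma \ref{lem:pi}(iii). Otherwise we are in (ii), and the set is the single point $(0,Gc)$ by Lemmas \ref{lem:key} and \ref{lem:pi}(ii)+(iii).
\end{proof}

\section{A formula for extensions}
\label{sec:extension}

This section derives the recursion behind Theorem B from Lemma \ref{lem:triangles}.

\begin{Proposition}
\label{pro:extension}
Let $t\in\sT$ and $x\in\sC$ be such that $\dim\sC(t,x)=1$ and $Gx$ has finite length. Consider distinguished triangles
\[
  t\xrightarrow{\varphi}x\to y\to\Sigma t, \qquad
  \Sigma^{-1}St\to z\to x\xrightarrow{\psi}St
\]
with $\varphi,\psi\neq 0$. Then $Gy$ and $Gz$ have finite length, and $\rho(x)=\rho(y)+\rho(z)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:triangles}, $Gy$ is a quotient of $Gx$ and $Gz$ is a submodule, so both have finite length. For a submodule $N\subseteq Gx$, the space $N(t)$ is either $\BC\varphi$ or $0$. By the same lemma, the first happens if and only if $N\supseteq\Ker(Gx\to Gy)$, and the second if and only if $N\subseteq Gz$. So $\Gr(Gx)$ is the disjoint union of closed subvarieties isomorphic to $\Gr(Gy)$ and $\Gr(Gz)$.
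\end{proof}

\begin{Remark}
\label{rmk:CY}
Suppose that $\sC$ is $2$-Calabi-Yau, so $S=\Sigma^2$, and write $t=\Sigma^{-1}r$ with $r\in\sR$. The hypothesis on $t$ becomes $\dim\sC(r,\Sigma x)=1$, and the two triangles rotate to the non-split extensions $x\to y\to r$ and $r\to z\to x$. This recovers \cite[prop.\ 4.4]{HJ}.
\end{Remark}

\section{The friezes of polygon dissections}
\label{sec:dissections}

This section proves Theorem B, restated as Theorem \ref{thm:B}.

\begin{bfhpg}[The polygon model]
\label{bfhpg:model}
Let $\sC$ be the cluster category of type $A_n$. It is $2$-Calabi-Yau \cite{BMRRT}, and its indecomposable objects are the diagonals $(i,j)$ of an $(n+3)$-gon \cite{CCS}. Edges of the polygon stand for the zero object. We use two standard properties of this model, see \cite{CCS} and \cite[sec.\ 4]{CS}.
\begin{enumerate}
  \item For diagonals $r$ and $x$, the space $\sC(r,\Sigma x)$ has dimension $1$ if they cross, and is zero if they do not.

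\medskip

  \item If $x=(i,j)$ crosses $r=(k,\ell)$, then the middle terms of the two non-split extensions between $x$ and $r$ are, in some order,
\[
  (i,k)\oplus(j,\ell) \qquad\text{and}\qquad (i,\ell)\oplus(j,k).
\]
\end{enumerate}
By (i), a rigid object $R$ with no repeated summands amounts to a set of non-crossing diagonals. These dissect the polygon into pieces. Fix such an $R$, and take $\sR=\add R$, so $\rho=\rho_R$.
\end{bfhpg}

\begin{bfhpg}[The algorithm of {\cite{BHJ}}]
Fix a vertex $i$. The algorithm of \cite[sec.\ 3]{BHJ}, applied to an arbitrary dissection, starts with $m_R(i,i)=0$ and with $m_R(i,j)=1$ for each $j\neq i$ which shares a piece with $i$. It then moves outwards, one piece at a time. On passing through a diagonal $(k,\ell)$ of $R$ into a piece $Q$ which does not contain $i$, it sets
\begin{equation}
\label{equ:BHJ}
  m_R(i,j)=m_R(i,k)+m_R(i,\ell)
\end{equation}
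for the vertices $j\neq k,\ell$ of $Q$. The values on diagonals are extended multiplicatively to direct sums.
\end{bfhpg}

\begin{Theorem}
\label{thm:B}
We have $m_R(i,j)=\rho\big((i,j)\big)$ for all vertices $i\neq j$. Hence $m_R=\rho_R$ on the objects of $\sC$.
\end{Theorem}

\begin{proof}
If two distinct vertices $u,v$ share a piece, then $(u,v)$ crosses no diagonal of $R$. Thus $G\big((u,v)\big)=0$ and $\rho\big((u,v)\big)=1$. In particular, $\rho$ has the same initial values as $m_R$.

In the situation of Equation \eqref{equ:BHJ}, the diagonal $(i,j)$ crosses the summand $(k,\ell)$ of $R$. Proposition \ref{pro:extension}, read through Remark \ref{rmk:CY} and paragraph \ref{bfhpg:model}, combines with Theorem \ref{thm:A}(i) to give
\begin{align*}
  \rho\big((i,j)\big)
  &=\rho\big((i,k)\big)\rho\big((j,\ell)\big)+\rho\big((i,\ell)\big)\rho\big((j,k)\big)\\
  &=\rho\big((i,k)\big)+\rho\big((i,\ell)\big).
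\end{align*}
The second equality holds because $j,k,\ell$ share the piece $Q$. So $\rho$ also obeys the same recursion as $m_R$, and the first claim follows by induction. The second follows because both maps are multiplicative on direct sums.
\end{proof}

\begin{Remark}
The proof uses only the definition of $m_R$. The symmetry $m_R(i,j)=m_R(j,i)$ and the generalised frieze property of $m_R$, established combinatorially in \cite{BHJ}, are consequences.
\end{Remark}

\end{document}
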